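\documentclass[a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Clo}{Clo}
\DeclareMathOperator{\Con}{Con}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\title[The commutator criterion for equational domains]{A short proof of the
commutator criterion for equational domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{08A40 (08B05, 08B10)}
\keywords{universal algebraic geometry, equational domain, equationally
additive clone, Mal'cev polynomial, commutator}

\begin{document}

\begin{abstract}
Aichinger, Behrisch and Rossi proved that, over an algebra with a Mal'cev
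polynomial, the solution sets of polynomial systems are closed under binary
unions exactly when any two non-zero congruences have a non-zero commutator.
We give a short proof of their full theorem, including the additional
equivalences for finite algebras. It uses nothing about the commutator beyond
its definition. The same argument yields a criterion for equations without
constants.
\end{abstract}

\maketitle

\section{Introduction}

Over a field, the zero set of a product of two ideals is the union of their
zero sets. Algebraic sets can be defined over any algebraic structure, but
then a union of two of them need not be algebraic. The structures for which it
always is are the \emph{equational domains} of Daniyarova, Myasnikov and
Remeslennikov~\cite{DMR10}; for groups, the notion goes back to~\cite{BMR99}.

Aichinger, Behrisch and Rossi~\cite[Theorem~4.8]{ABR23} showed that an algebra
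with a Mal'cev polynomial is an equational domain for polynomial equations if
and only if $[\alpha,\beta]>0_A$ for all non-zero congruences $\alpha,\beta$.
Their theorem lists two further equivalent conditions, and another two for
finite algebras. Its proof has two substantial parts. One describes the
commutator of principal congruences by absorbing binary polynomials
\cite[Lemma~4.3]{ABR23}, following~\cite{AM10}. The other is an interpolation
result for non-Abelian monoliths \cite[Proposition~4.4]{ABR23}, proved by an
induction that needs its own commutator computations. Both rest on earlier
results about commutators in Mal'cev algebras. Interpolation results of this
kind go back to Hagemann and Herrmann~\cite{HH82}; see~\cite{Aic00} and, for
recent developments, \cite{Ros23,AKR26}.

In this note we prove the whole theorem (Theorem~\ref{thm:main}) from the
definitions. Given a set $X\subseteq A^n$ and a point~$\vec w$, we consider
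the pairs of values taken at~$\vec w$ by two polynomials that agree on~$X$.
These pairs form a congruence. A single equation, \eqref{eq:key} below, shows
that if $\vec w$ satisfies all equations valid on $X\cup Y$, then the
congruences belonging to $X$ and to~$Y$ have zero commutator. This replaces
the first part of the original proof. It also removes the need for the second:
once the complement of each point is known to be algebraic, the values of a
polynomial can be changed one point at a time.

Several ingredients are borrowed. Congruences formed from polynomials that
agree on a set occur in~\cite{Aic10} and in the proof of
\cite[Proposition~4.4]{ABR23}, which also contains the correction step
$d(h,p,q)$ used in Lemma~\ref{lem:interpolation}. Lemma~\ref{lem:three} is the
argument of \cite[Proposition~4.6]{ABR23}. Lemma~\ref{lem:union} is an
elementary instance of the principle that the modular commutator lies below the
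meet and is respected by surjective homomorphisms \cite[Chapter~4]{FM87}, and
the expression in~\eqref{eq:key} is familiar from the theory of difference
terms, cf.~\cite{Kis92}. Our contribution is to apply this principle directly
to arbitrary sets $X$ and~$Y$, and to obtain the interpolation as a
consequence.

The introduction of~\cite{ABR23} notes that the authors have no complete
description for Mal'cev clones without constants. In Section~\ref{sec:terms},
which is not needed for Theorem~\ref{thm:main}, we show that
equation~\eqref{eq:key} provides one in terms of subalgebras.

\section{Notation and preliminaries}

For an algebra~$\A$ with universe~$A$, we denote by $\Pol\A$ and $\Clo\A$ the
clones of polynomial and of term operations; a subscript indicates the arity.
The congruence lattice is $\Con\A$, and its least element is~$0_A$. For
$f\in\Pol\A$ and $\gamma\in\Con\A$, the operation that $f$ induces on
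$A/\gamma$ is~$f_\gamma$. A \emph{Mal'cev polynomial} is an operation
$d\in\Pol_3\A$ with $d(x,y,y)=d(y,y,x)=x$ for all $x,y\in A$.

Let $\mathcal C$ be a clone on~$A$. A set $X\subseteq A^n$ is
\emph{$\mathcal C$-algebraic} if it is the solution set of a possibly infinite
system of equations $p(\vec x)=q(\vec x)$ with $n$-ary $p,q\in\mathcal C$.
Equivalently, for each $\vec w\in A^n\setminus X$ some such equation holds
on~$X$ and fails at~$\vec w$. The clone is \emph{equationally additive} if,
for all $n\in\N$, the union of any two $\mathcal C$-algebraic subsets of~$A^n$
is $\mathcal C$-algebraic. When no clone is named, we mean $\Pol\A$. We put
\[
\Delta_A=\{\vec x\in A^4\mid x_1=x_2\text{ or }x_3=x_4\}.
\]

For $\alpha,\beta\in\Con\A$, the \emph{commutator} $[\alpha,\beta]$ is the
least congruence~$\eta$ such that
$t(a,\vec u)\mathrel\eta t(a,\vec v)$ implies
$t(b,\vec u)\mathrel\eta t(b,\vec v)$ whenever $k\in\N$, $t\in\Pol_{1+k}\A$,
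$(a,b)\in\alpha$, and $(u_i,v_i)\in\beta$ for $i=1,\dots,k$. Thus
$[\alpha,\beta]=0_A$ says precisely that, for all such $t,a,b,\vec u,\vec v$,
\begin{equation}\label{eq:tc}
t(a,\vec u)=t(a,\vec v)\quad\Longrightarrow\quad t(b,\vec u)=t(b,\vec v).
\end{equation}
This condition persists when $\alpha$ and~$\beta$ are made smaller. It holds
if $\alpha\cap\beta=0_A$, since its premise makes $t(b,\vec u)$ and
$t(b,\vec v)$ congruent modulo~$\alpha$, and they are always congruent
modulo~$\beta$.

An algebra is \emph{subdirectly irreducible} if it has a least non-zero
congruence~$\mu$, its \emph{monolith}. The monolith is \emph{non-Abelian} if
$[\mu,\mu]>0_A$. We recall one classical fact together with its proof.

\begin{lemma}\label{lem:reflexive}
If $\A$ has a Mal'cev polynomial~$d$, then each reflexive subuniverse~$\rho$
of~$\A^2$ is a congruence.
\end{lemma}

\begin{proof}
Being reflexive, $\rho$ is preserved by all polynomials. Applying~$d$ to
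$(a,a)$, $(a,b)$, $(b,b)$ gives $(b,a)$, so $\rho$ is symmetric. Applying~$d$
to $(a,b)$, $(b,b)$, $(b,c)$ gives $(a,c)$, so $\rho$ is transitive.
\end{proof}

\section{Equational additivity for polynomial equations}

Throughout this section, $\A$ is an algebra with a Mal'cev polynomial~$d$. For
$X\subseteq A^n$ and $\vec w\in A^n$, let
\begin{equation}\label{eq:theta}
\theta(X,\vec w)=\{(p(\vec w),q(\vec w))\mid p,q\in\Pol_n\A,\ p|_X=q|_X\}.
\end{equation}
This is a subuniverse of~$\A^2$, and it is reflexive because constants are
polynomials. By Lemma~\ref{lem:reflexive}, it is a congruence. The definition
of an algebraic set now reads
\begin{equation}\label{eq:algebraic}
X\text{ is algebraic}\iff
\theta(X,\vec w)>0_A\text{ for all }\vec w\in A^n\setminus X.
\end{equation}

\begin{lemma}\label{lem:union}
Let $X,Y\subseteq A^n$ and $\vec w\in A^n$. If $\theta(X\cup Y,\vec w)=0_A$,
then $[\theta(X,\vec w),\theta(Y,\vec w)]=0_A$.
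\end{lemma}

\begin{proof}
We verify~\eqref{eq:tc}. Let $t\in\Pol_{1+k}\A$, $(a,b)\in\theta(X,\vec w)$
and $(u_i,v_i)\in\theta(Y,\vec w)$ for $i=1,\dots,k$, and suppose that
$t(a,\vec u)=t(a,\vec v)$. Choose polynomials $p,q$ that agree on~$X$ and take
the values $a,b$ at~$\vec w$. Likewise, choose $k$-tuples $\vec r,\vec s$ of
polynomials that agree on~$Y$ and take the values $\vec u,\vec v$ at~$\vec w$.
Consider the following equation between $n$-ary polynomials:
\begin{equation}\label{eq:key}
d\bigl(t(q,\vec r),\,t(p,\vec r),\,t(p,\vec s)\bigr)=t(q,\vec s).
\end{equation}
It holds on~$X$, where $p=q$ and so the first two arguments of~$d$ coincide.
It holds on~$Y$, where $\vec r=\vec s$ and so the last two coincide. As
$\theta(X\cup Y,\vec w)=0_A$, it also holds at~$\vec w$. Hence
\[
t(b,\vec u)=d\bigl(t(b,\vec u),t(a,\vec u),t(a,\vec v)\bigr)=t(b,\vec v).
\qedhere
\]
\end{proof}

The next lemma produces non-zero commutators from equations.

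\begin{lemma}[{cf.~\cite[Proposition~4.6]{ABR23}}]\label{lem:three}
Let $\alpha,\beta\in\Con\A$, $(a,b)\in\alpha$ and $(u,v)\in\beta$. If some
$p,q\in\Pol_4\A$ agree on
\[
T=\{(a,a,u,u),\ (a,a,u,v),\ (a,b,u,u)\}
\]
and differ at $\vec z=(a,b,u,v)$, then $[\alpha,\beta]>0_A$.
\end{lemma}

\begin{proof}
Put $t(x,y)=d\bigl(p(a,x,u,y),q(a,x,u,y),q(\vec z)\bigr)$. Then
$t(a,u)=t(a,v)=t(b,u)=q(\vec z)$, whereas $t(b,v)=p(\vec z)\neq q(\vec z)$.
So~\eqref{eq:tc} fails.
\end{proof}

For finite algebras we need one more observation.

\begin{lemma}\label{lem:interpolation}
Let $\A$ be finite and subdirectly irreducible with monolith~$\mu$, and let
$(a,b)\in\mu$ with $a\neq b$. If all subsets of~$A^n$ are algebraic, then
every function $f\colon A^n\to\{a,b\}$ is a polynomial operation.
\end{lemma}

\begin{proof}
We use induction on the number of points where $f$ has the value~$b$. If there
are none, $f$ is constant. Otherwise, let $f(\vec w)=b$, and let $h$ arise
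from~$f$ by changing the value at~$\vec w$ to~$a$. By induction, $h$ is a
polynomial. The congruence $\theta(A^n\setminus\{\vec w\},\vec w)$ is non-zero
by~\eqref{eq:algebraic}, so it contains~$\mu$. Hence there are polynomials
$p,q$ that agree outside~$\vec w$ and satisfy $p(\vec w)=a$ and $q(\vec w)=b$.
Then $f=d(h,p,q)$.
\end{proof}

\begin{theorem}[{\cite[Theorem~4.8]{ABR23}}]\label{thm:main}
For an algebra~$\A$ with a Mal'cev polynomial and $|A|\geq2$, conditions
\textup{(a)--(d)} below are equivalent. If $A$ is finite, all six are
equivalent.
\begin{enumerate}[\upshape(a)]
\item The clone $\Pol\A$ is equationally additive.
\item For every $n\in\N$, all finite subsets of~$A^n$ are algebraic.
\item All subsets of~$A^4$ with three elements are algebraic.
\item Any two non-zero congruences $\alpha,\beta$ satisfy
      $[\alpha,\beta]>0_A$.
\item The algebra $\A$ is subdirectly irreducible with a non-Abelian monolith.
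\item There are $f\in\Pol_4\A$ and $o\in A$ such that
      $\Delta_A=\{\vec x\in A^4\mid f(\vec x)=o\}$ and $f_\gamma$ is constant
      for every non-zero congruence~$\gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b)$\Rightarrow$(c). A singleton $\{\vec w\}$ is defined by
the equations $x_i=w_i$, and the empty set by equating two distinct constants.
Taking unions gives~(b), which includes~(c).

(c)$\Rightarrow$(d). Choose $(a,b)\in\alpha$ and $(u,v)\in\beta$ with
$a\neq b$ and $u\neq v$. The set~$T$ of Lemma~\ref{lem:three} has three
elements and does not contain~$\vec z$. By~(c), some equation holds on~$T$ and
fails at~$\vec z$, so that lemma applies.

(d)$\Rightarrow$(a). Let $X,Y\subseteq A^n$ be algebraic and
$\vec w\in A^n\setminus(X\cup Y)$. By~\eqref{eq:algebraic}, the congruences
$\theta(X,\vec w)$ and $\theta(Y,\vec w)$ are non-zero, and by~(d) so is their
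commutator. Lemma~\ref{lem:union} gives $\theta(X\cup Y,\vec w)>0_A$. Thus
$X\cup Y$ is algebraic by~\eqref{eq:algebraic}.

From now on, let $A$ be finite.

(d)$\Leftrightarrow$(e). We use the two remarks following~\eqref{eq:tc}.
Under~(d), any two non-zero congruences have a non-zero intersection. So the
intersection~$\mu$ of the finitely many non-zero congruences is the monolith,
and $[\mu,\mu]>0_A$ by~(d). Conversely, if $\mu$ is the monolith and
$[\alpha,\beta]=0_A$ for some non-zero $\alpha,\beta$, then
$\mu\leq\alpha,\beta$ gives $[\mu,\mu]=0_A$.

(e)$\Rightarrow$(f). Choose distinct $o,o'$ that are congruent modulo the
monolith. Let $f$ have the value~$o$ on~$\Delta_A$ and the value~$o'$ on the
rest of~$A^4$. We have shown that (e) implies~(b), so $f$ is a polynomial by
Lemma~\ref{lem:interpolation}. Every non-zero congruence~$\gamma$ contains
$(o,o')$, and hence $f_\gamma$ is constant.

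(f)$\Rightarrow$(d). Choose $a,b,u,v$ as in the proof of
(c)$\Rightarrow$(d). Then $T\subseteq\Delta_A$ and $\vec z\notin\Delta_A$, so
Lemma~\ref{lem:three} applies to~$f$ and the constant~$o$.
\end{proof}

\section{Equational additivity for term equations}\label{sec:terms}

Without constants, the relation~\eqref{eq:theta} becomes a congruence of the
subalgebra generated by the entries of~$\vec w$. This leads to the following
criterion.

\begin{theorem}
Let $\A$ be an algebra with a Mal'cev term operation~$d$. Then $\Clo\A$ is
equationally additive if and only if, in every subalgebra~$\B$ of~$\A$, any
two non-zero congruences have a non-zero commutator.
\end{theorem}

\begin{proof}
Let $\Clo\A$ be equationally additive. Then $\Delta_A$, a union of two
$\Clo\A$-algebraic sets, is $\Clo\A$-algebraic. Given non-zero
$\alpha,\beta\in\Con\B$, choose $(a,b)\in\alpha$ and $(u,v)\in\beta$ with
$a\neq b$ and $u\neq v$. Some term operations $p,q$ agree on~$\Delta_A$ and
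differ at $(a,b,u,v)$. Lemma~\ref{lem:three}, applied in~$\B$ to their
restrictions, yields $[\alpha,\beta]>0_B$.

For the converse, let $X,Y\subseteq A^n$ be $\Clo\A$-algebraic, let
$\vec w\in A^n\setminus(X\cup Y)$, and let $\B$ be the subalgebra with
universe $\{p(\vec w)\mid p\in\Clo_n\A\}$. Define $\alpha$ and~$\beta$ like
$\theta(X,\vec w)$ and $\theta(Y,\vec w)$, but with $\Clo_n\A$ in place of
$\Pol_n\A$. They are reflexive subuniverses of~$\B^2$, hence congruences
of~$\B$, and they are non-zero because $X$ and~$Y$ are $\Clo\A$-algebraic. By
assumption, \eqref{eq:tc} fails in~$\B$ for some $t,a,b,\vec u,\vec v$. Since
the entries of~$\vec w$ generate~$\B$, there is $\hat t\in\Clo_{1+k+n}\A$ such
that $t$ is the restriction of $\hat t(\,\cdot\,,\,\cdot\,,\vec w)$ to~$B$.

Choose term operations $p,q,\vec r,\vec s$ as in the proof of
Lemma~\ref{lem:union}. In~\eqref{eq:key}, read $t(p,\vec r)$ as
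$\vec x\mapsto\hat t(p(\vec x),\vec r(\vec x),\vec x)$, and treat the other
three occurrences of~$t$ in the same way. The result is a term equation, and
the Mal'cev identities again show that it holds on $X\cup Y$. At~$\vec w$ it
reduces to $t(b,\vec u)=t(b,\vec v)$, which is false. Hence $X\cup Y$ is
$\Clo\A$-algebraic.
\end{proof}

\end{document}
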